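# Pebbling Without Subtraction: Tight Communication Bounds for Sparse Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the communication cost of uniformly sparse matrix multiplication over semirings. Two $n\times n$ factors and the requested part of their product have at most $d$ entries per row and column, at positions known in advance. On $n$ processors that exchange one word per round, a recent algorithm takes $O(d^{3/2})$ rounds. We prove that this is optimal for programs over every commutative semiring that is not a ring, including the Boolean and min-plus semirings. On a sequential machine with $S\le d^{3/2}$ words of fast memory and large $n$, we show that the I/O cost is $nd^2/S^{1/3}$, up to a factor $\log d$. For every larger $S$ it remains $\Theta(nd^{3/2})$ once $n$ is large enough. The key step extends the computational intensity method of COSMA from a fixed computation graph to all monotone Boolean programs. We apply it to explicit patterns, built from matrix groups, in which no small set of entries offers more than constant reuse.

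## 1 Introduction

Sparse matrix-matrix multiplication (MMM) with a prescribed set of outputs underlies triangle detection and shortest path computations. Its cost is usually dominated by data movement, either through the memory hierarchy or between processors.

For classical dense MMM this cost is well understood. Hong and Kung [2] found its order of growth, and Irony et al. [3] treated parallel machines. Kwasniewski et al. [1] obtained sharp constants with COSMA. They bound the *computational intensity*, the work that a subcomputation can do per word, then construct a sequential schedule that attains the bound, and finally parallelize that schedule.

The sparse case has a shorter history. With $d$ entries per row and column and $n$ processors, $O(d^2)$ rounds trivially suffice. Gupta et al. [4] achieved $O(d^{1.927})$ over semirings and asked for the smallest possible exponent. The bound fell to $O(d^{1.867})$ in [5], and to $O(d^{3/2})$ in November 2026 [6]. To our knowledge, the best lower bound remained $\Omega(d^{4/3})$, inherited from dense $d\times d$ blocks.

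Existing lower bound arguments face three obstacles:

- Dense blocks offer so much reuse that they are not the hardest inputs.
- A pattern made of small independent blocks becomes easy once a block fits in memory.
- Pebbling arguments concern one computation graph. A Boolean program can transmit mixtures of entries and mask the unwanted terms later.

In this work we overcome all three and settle the question of [4] for semiring programs. Table 1 summarizes the results. Our contributions are:

- We prove a computational intensity lemma for arbitrary monotone programs and arbitrary sparsity patterns (§4).
- We construct patterns with $\Omega(nd^{3/2})$ products and constant intensity (§5.1). They show that the exponent $3/2$ is optimal (§6.2).
- We give a schedule for every memory size (§3, §5.3) and parallelize it for every processor count $p\le nd$ (§6.1).
- We show that the exponent rises to $2$ when only one matrix is uniformly sparse (§6.3). This answers a question of [5] for semiring programs.

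| Setting | Earlier upper bound | Earlier lower bound | This work |
|---|---|---|---|
| $p=n\ge d^{1.5\log d}$ | $O(d^{3/2})$ [6] | $\Omega(d^{4/3})$ | $\Theta(d^{3/2})$ |
| $p=n\ge d$ | $O(\min\{d^{3/2},dn^{1/3}\})$ [6, 7] | $\Omega(d^{4/3})$ | tight up to $\log d$ |
| $p=n\ge d^4$, one matrix uniformly sparse, two of bounded degeneracy | $O(d^2+\log n)$ [5] | $\Omega(d^{4/3}+\log n)$ | $\Omega(d^2)$ |
| Sequential, $S\le d^{3/2}\le n$ | $O(nd^2)$, $O((nd)^{3/2}/\sqrt S)$ [8] | $\Omega(nd^2/\sqrt S)$ | $nd^2/S^{1/3}$ up to $\log d$ |
| Sequential, $S\ge d^{3/2}$, $n\ge S^{\log d}$ | $O(nd^{3/2})$, by simulating [6] | $\Omega(nd+nd^2/\sqrt S)$ | $\Theta(nd^{3/2})$ |

*Table 1: Worst-case rounds (parallel) and words moved (sequential) for semiring programs.*

Our lower bounds concern the programs defined in §2.2. They do not cover algorithms that subtract, branch on values, or manipulate the bits of a word.

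## 2 Background

### 2.1 Machine Model

The *sequential machine* computes in a fast memory of $S\ge6$ words. Inputs start in an unbounded slow memory, and outputs must end there.

The *parallel machine* has $p\le nd$ processors. In each round, every processor may send one word and receive one word. Local memory and computation are free. Each processor owns at most $\lceil nd/p\rceil$ entries of each of $A$, $B$ and $C$. Our bounds hold for every such layout, even one chosen to suit the pattern. The case $p=n$ is the supported low-bandwidth model of [4].

### 2.2 Computation Model

Let $I,J,K$ be disjoint index sets of size $n$. A *pattern* lists the positions $A_{ij}$ and $B_{jk}$ that may be nonzero, and the positions $C_{ik}$ to be computed. We call these positions *entries*, and view them as the edges of a tripartite graph. Unless stated otherwise, patterns are *uniformly sparse*: every row and column of each matrix has at most $d$ entries.

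A *triangle* is a triple $(i,j,k)$ for which $A_{ij}$, $B_{jk}$ and $C_{ik}$ are all entries. Its *middle* is $j$. The task is to compute $C_{ik}=\sum_j A_{ij}B_{jk}$ for every entry of $C$.

A *program* over a commutative semiring $R$ is a fixed sequence of additions, multiplications and transfers. A word holds one element of $R$. The program may depend arbitrarily on the pattern, use constants from $R$, recompute values, and exploit any identity of $R$.

Our upper bounds hold for every $R$. **In all lower bounds, $R$ is not a ring**, that is, $1$ has no additive inverse. The following known fact (see [14]) reduces these cases to one.

**Lemma 1.** *If $R$ is not a ring, there is a homomorphism from $R$ onto the Boolean semiring.*

*Proof.* Call an ideal $\mathfrak p$ *hereditary* if $x+y\in\mathfrak p$ implies $x\in\mathfrak p$. The elements with additive inverses form a hereditary ideal that omits $1$. By Zorn's lemma there is a maximal such ideal $\mathfrak p$.

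Let $x\notin\mathfrak p$. The elements $u$ with $u+v\in\mathfrak p+Rx$ for some $v$ form a larger hereditary ideal. Hence $1+v\in\mathfrak p+Rx$ for some $v$. If also $y\notin\mathfrak p$, then $1+v'\in\mathfrak p+Ry$ for some $v'$. If $xy$ were in $\mathfrak p$, we would get $(1+v)(1+v')\in\mathfrak p$, and so $1\in\mathfrak p$. Thus $\mathfrak p$ is prime. Map $\mathfrak p$ to $0$ and all other elements to $1$. ∎

Applying this map to the constants turns a correct program over $R$ into a correct AND/OR program with the same transfers.

### 2.3 Optimization Goals

Let $Q(n,d,S)$ be the number of words moved by the best sequential program on the worst pattern. Let $T(n,d,p)$ be the corresponding number of parallel rounds. We compare them with

$$\Phi(S)=nd\left(1+\min\Big\{\sqrt{\tfrac{nd}{S}},\ \tfrac{d}{S^{1/3}}+\sqrt d\Big\}\right),\qquad
\Psi(p)=\min\Big\{\tfrac{nd}{p^{2/3}},\ \Big(\tfrac{nd^2}{p}\Big)^{3/4}+\tfrac{nd^{3/2}}{p}\Big\}.$$

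Throughout, $n\ge d\ge d_0$ for a sufficiently large absolute constant $d_0$. Logarithms are binary, and all hidden constants are absolute.

## 3 The Window Schedule: High-Level Description

A dense schedule keeps a square tile of one matrix in fast memory and streams the other two past it. A sparse matrix need not have well-filled tiles, so we search for them in the neighborhoods of the indices $i\in I$. Neighborhoods were also used to locate dense clusters in [4].

> **Algorithm 1 (window schedule).** Parameters: tile size $s$ and window side $w\le\min\{s,d\}$.
> 1. For each $i\in I$, cut the column indices of row $i$ of $A$ into at most $\lceil d/w\rceil$ groups of size at most $w$. Do the same for row $i$ of $C$. A *window of $i$* is the submatrix of $B$ indexed by one group of each kind.
> 2. While some window contains $s$ unassigned entries of $B$, assign these $s$ entries to a new *tile*.
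> 3. For each tile, process all triangles that use its entries.
> 4. For each $i$ and each window of $i$, process the triangles formed by $i$ and the unassigned entries of that window.

**I/O complexity.** There are at most $nd/s$ tiles, and each meets at most $2wd$ entries of $A$ and $C$. Step 4 visits at most $n\lceil d/w\rceil^2$ windows, at cost $O(s)$ each. The two costs balance at $w=s^{2/3}$, giving $O(nd^2/s^{1/3})$ words. This choice is available until $w$ reaches $d$, at $s=d^{3/2}$. We will show that no program can improve beyond that point when $n$ is large.

## 4 Arbitrary Patterns: Lower Bounds

### 4.1 Existing General I/O Lower Bound

The method of [1, 2] cuts an execution into subcomputations with at most $X$ inputs and outputs each. Such a cut is called an $X$-partition. The I/O cost is then at least the number of operations divided by the largest computational intensity of a subcomputation.

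For MMM, this presupposes that each product is formed somewhere and that each word belongs to one matrix entry. Neither needs to hold in a Boolean program. We show that the conclusion nevertheless survives, up to a constant factor.

### 4.2 Generalized I/O Lower Bound

Fix any pattern, not necessarily uniformly sparse, and any family $\mathcal T$ of $N$ of its triangles. For a set $F$ of entries, let $t(F)$ count the triangles of $\mathcal T$ whose three entries lie in $F$. Define the *intensity*

$$\rho(X)=1+\max_{1\le|F|\le X}\frac{t(F)}{|F|}.$$

In this section, "triangle" means a member of $\mathcal T$, and "output" means an entry of $C$ that lies in such a triangle.

A *monotone $X$-partition* consists of $h$ subcomputations and a finite sequence of *words*. Each word is a monotone Boolean function of the entries of $A$ and $B$. We require:

1. Each word is an input entry or is *produced* by one subcomputation. A produced word is a monotone function of earlier words that this subcomputation *reads*.
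2. Each subcomputation reads at most $X$ words and produces at most $X$ words.
3. Each output has its own produced word, which computes it.

**Lemma 2.** *Every monotone $X$-partition satisfies $N\le120\,hX\rho(3X)$.*

*Intuition: a random restriction makes most mixtures of entries useless. Every surviving word then serves a single output or stands for a few input entries. If the two factors of a triangle never meet, its output needs one more word.*

*Proof.* The proof has five steps.

**Step 1: test inputs.** For a triangle $\tau=(i,j,k)$, let $\alpha(\tau)$ be the input with $A_{ij}=B_{jk}=1$ and all other entries $0$.

For an output $c=(i,k)$ and a map $\sigma:J\to\{\mathsf A,\mathsf B\}$, define an input $\beta(c,\sigma)$. It sets $A_{ij}=0$ when $\sigma(j)=\mathsf A$, sets $B_{jk}=0$ when $\sigma(j)=\mathsf B$, and sets all other entries to $1$. Output $c$ equals $0$ on $\beta(c,\sigma)$, and equals $1$ on $\alpha(\tau)$ for each of its triangles $\tau$.

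For a word $v$, let $\mathcal T_v=\{\tau:v(\alpha(\tau))=1\}$, and let $J_v$ be the set of middles of these triangles. Suppose that $v(\beta(c,\sigma))=0$ with $c=(i,k)$. By monotonicity, every $(i',j',k')\in\mathcal T_v$ satisfies

$$\big(i'=i\ \text{ and }\ \sigma(j')=\mathsf A\big)\quad\text{or}\quad\big(k'=k\ \text{ and }\ \sigma(j')=\mathsf B\big).\tag{1}$$

**Step 2: a random restriction.** Give each $j\in J$ an independent uniform *state* in $\{\mathsf A,\mathsf B,*\}$. A *completion* is a map $\sigma$ that agrees with every state other than $*$. A word $v$ *vanishes at* $c$ if $v(\beta(c,\sigma))=0$ for some completion $\sigma$.

A word is *shared* if it is an input entry or vanishes at two or more outputs. Put $m(v)=|J_v|$ for shared words, and $m(v)=0$ otherwise.

Suppose that $v$ vanishes at two distinct outputs $(i_1,k_1)$ and $(i_2,k_2)$. If $k_1\ne k_2$, the third index of each triangle in $\mathcal T_v$ differs from at least one of them. By (1), no member of $J_v$ then has state $\mathsf B$. Symmetrically, if $i_1\ne i_2$, no member has state $\mathsf A$.

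The set $J_v$ does not depend on the states. Hence a produced word is shared with probability at most $2(2/3)^{|J_v|}$. An input entry has $|J_v|\le1$. Maximizing over $|J_v|$, we obtain for every word

$$\mathbb E\,m(v)\le2,\qquad \mathbb E\,m(v)^2\le7.\tag{2}$$

**Step 3: owners and labels.** A word *belongs to* the output $c$ if it is the word of $c$, or if it vanishes at $c$ and is not shared. Each word belongs to at most one output, and only produced words belong to any. Let $h_c$ count the words that belong to $c$. Then $\sum_c h_c\le hX$.

Let $v$ be shared and $j\in J_v$. Suppose that at least two triangles of $\mathcal T_v$ have middle $j$, and that all those with middle $j$ contain a common input entry. We call that entry a *label* of $v$. Two triangles share at most one entry, so $v$ has at most $m(v)$ labels.

The labels of a subcomputation $V$ are those of the shared words that it reads. Their number is at most $L_V=\sum_{v\text{ read by }V}m(v)$. By (2) and the Cauchy–Schwarz inequality,

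$$\mathbb E\,L_V\le2X,\qquad \mathbb E\,\lceil L_V/X\rceil^2\le 1+4+7=12.\tag{3}$$

**Step 4: two kinds of triangles.** Call a triangle *free* if its middle has state $*$. Consider a free triangle $\tau=(i,j,k)$ with output $c$.

- It is *isolated* if, for some shared word $v$ read by a subcomputation, $\tau$ is the only triangle of $\mathcal T_v$ with middle $j$.
- It is *covered* if some subcomputation produces a word belonging to $c$ and has both labels $A_{ij}$ and $B_{jk}$.

At most $\sum_V L_V$ triangles are isolated.

To count the triangles covered by $V$, split its labels into at most $\lceil L_V/X\rceil$ groups of size at most $X$. Its produced words belong to at most $X$ outputs. Each triangle covered by $V$ is spanned by these outputs and two of the groups. So $V$ covers at most $\lceil L_V/X\rceil^2\cdot3X\rho(3X)$ triangles.

**Step 5: the remaining triangles.** Let $\mathcal R_c$ be the set of free triangles of $c$ that are neither isolated nor covered. We claim that $|\mathcal R_c|\le h_c$.

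For a completion $\sigma$, call the $h_c$ values that the words belonging to $c$ take on $\beta(c,\sigma)$ the *transcript*. We show that it determines $\sigma(j)$ for every $\tau=(i,j,k)\in\mathcal R_c$.

Let $v$ be the first word belonging to $c$ with $v(\alpha(\tau))=1$ and $v(\beta(c,\sigma))=0$. It exists, because the word of $c$ qualifies. The transcript determines $v$, and hence the subcomputation $V$ that produces it.

By monotonicity, $V$ reads an earlier word $u$ with $u(\alpha(\tau))=1$ and $u(\beta(c,\sigma))=0$. This word vanishes at $c$. By the choice of $v$ it does not belong to $c$, so it is shared.

Since $\tau$ is not isolated, $\mathcal T_u$ contains a second triangle with middle $j$. By (1), all triangles of $\mathcal T_u$ with middle $j$ contain $A_{ij}$ if $\sigma(j)=\mathsf A$, and all contain $B_{jk}$ if $\sigma(j)=\mathsf B$. Thus $V$ has the label $A_{ij}$ in the first case and the label $B_{jk}$ in the second. Since $\tau$ is not covered, $V$ has only one of these two labels. Therefore $V$ determines $\sigma(j)$.

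The triangles of $\mathcal R_c$ have distinct middles, all in state $*$. So there are at least $2^{|\mathcal R_c|}$ transcripts, which proves the claim.

In expectation, $N/3$ triangles are free. Adding the three counts and using (3) gives

$$N/3\le 2hX+36\,hX\rho(3X)+hX\le 39\,hX\rho(3X).\qquad∎$$

**Lemma 3.** *A sequential program that moves $Q$ words satisfies*
$$Q+S\ge \frac{N}{240\,\rho(6S)}.$$
*A parallel program with $T$ rounds satisfies*
$$pX\ge \frac{N}{120\,\rho(3X)},\qquad\text{where } X=T+2\lceil nd/p\rceil .$$

*Proof.* By Lemma 1 we may assume that the program is Boolean.

Cut a sequential execution into at most $Q/S+1$ intervals with at most $S$ transfers each. An interval reads the initial contents of fast memory and the words that it loads. It produces the words that it stores and the final contents of fast memory. This is a monotone $2S$-partition.

In the parallel case, each processor is one subcomputation. It reads its own inputs and its incoming messages. It produces its outgoing messages and its own outputs. Apply Lemma 2 in both cases. ∎

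## 5 Tight I/O Bounds for Sparse MMM

**Theorem 1 (Sequential I/O complexity).**

*(a) $Q(n,d,S)=O(\Phi(S))$.*

*(b) If $S\le d^{3/2}$ or $n\le dS^{1/3}$, then $Q(n,d,S)=\Omega(\Phi(S)/\log d)$.*

*(c) If $n\ge d^{3/2}$, then $Q(n,d,S)=\Omega\big(n\,d^{\,3/2-3\log(6S)/\log n}\big)$. In particular, $Q(n,d,S)=\Theta(nd^{3/2})$ whenever $S\ge d^{3/2}$ and $n\ge S^{\log d}$.*

The proof rests on two families of hard patterns (Lemmas 4 and 5) and on the analysis of the schedule (Lemma 6).

### 5.1 Patterns That Defeat Large Memories

**Lemma 4.** *For $n\ge d^{3/2}$ there is an explicit uniformly sparse pattern with a family of $N\ge nd^{3/2}/16$ triangles such that, for all $X\ge 1$,*
$$\rho(X)\le 3\,d^{\,3\log X/\log n}.$$

The pattern is a variant of the coset complexes of Kaufman and Oppenheim [15]. We need none of their spectral properties.

*Proof.* Choose a prime $q$ with $\sqrt d/2\le q\le\sqrt d$, and put $r=\lfloor\log n/(3\log q)\rfloor$. Then $r\ge1$, $q^{3r}\le n$, and $1/r\le3\log d/\log n$.

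**The group.** We use $3\times3$ matrices over $\mathbb F_q[z]/(z^{r+2})$, with row and column indices taken modulo $3$. Write $E_{\ell,\ell'}$ for the matrix units. Let $\Gamma$ be the set of matrices
$$\mathrm{Id}+\sum_{e=1}^{r+1}z^eM_e,$$
where $M_e$ has entries in $\mathbb F_q$ and is supported on the three positions $(\ell,\ell+e)$. These matrices are invertible and closed under multiplication. They therefore form a group, of order $q^{3r+3}$.

Put $x_\ell(a)=\mathrm{Id}+azE_{\ell,\ell+1}$, and define the subgroups
$$U_\ell=\{x_\ell(a):a\in\mathbb F_q\},$$
$$P_\ell=\{\mathrm{Id}+azE_{\ell+1,\ell+2}+bzE_{\ell+2,\ell}+cz^2E_{\ell+1,\ell}:a,b,c\in\mathbb F_q\}.$$
Their orders are $q$ and $q^3$. Comparing supports gives $P_{\ell+1}\cap P_{\ell+2}=U_\ell$ and $P_1\cap P_2\cap P_3=\{\mathrm{Id}\}$.

**The pattern.** Take the left cosets of $P_1$, $P_2$ and $P_3$ as the three index sets. Each has size $q^{3r}$. Every $g\in\Gamma$ defines a triangle $(gP_1,gP_2,gP_3)$, and distinct elements define distinct triangles. These triangles form our family, and their edges are the entries.

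The entries correspond to the left cosets of $U_1$, $U_2$ and $U_3$. The triangles of the family that contain an entry are the elements of its coset. Every row and column has $q^3/q=q^2\le d$ entries.

**Growth.** Let $\lambda\ge1$ be an integer. Let $W\subseteq\Gamma$ be nonempty, and suppose that every coset $gU_\ell$ that meets $W$ contains at least $\lambda+1$ elements of $W$. We claim that $W$ meets at least $\lambda^r$ entries.

Fix $g\in W$. Choose nonzero $a_1,\dots,a_r$ one at a time, so that $g\,y_m\in W$ for every $m$, where
$$y_m=x_1(a_1)\,x_2(a_2)\cdots x_m(a_m).$$
There are at least $\lambda$ choices at each step.

Right multiplication by $x_m(a)$ adds $az$ times column $m$ to column $m+1$. By induction, column $m+1$ of $y_m$ has degree exactly $m$, and no column has larger degree. Moreover, its leading coefficient vector is $a_m$ times that of column $m$. No truncation occurs, because $m\le r$.

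Hence $y_m$ determines $a_m$, and then $y_{m-1}=y_mx_m(-a_m)$. So different sequences give different matrices $y_r$. These matrices also lie in different cosets of $U_{r+1}$, since $y_rx_{r+1}(a)$ has a column of degree $r+1$ for every $a\ne0$. The entries $g\,y_rU_{r+1}$ are therefore distinct, and the claim follows.

**Intensity.** Let $|F|\le X$ and $\lambda=\lfloor X^{1/r}\rfloor+1$, so that $\lambda^r>X$. Start from the triangles spanned by $F$. While some entry lies in at least one and at most $\lambda$ remaining triangles, delete those triangles.

By the growth claim, this process deletes every triangle. Each entry is used at most once, so $t(F)\le\lambda|F|$.

This inequality also holds in a disjoint union of copies of the pattern. Take $\lfloor n/q^{3r}\rfloor$ copies and pad with unused indices. Then $N\ge nq^3/2\ge nd^{3/2}/16$, and
$$\rho(X)\le1+\lambda\le3X^{1/r}\le3\,d^{\,3\log X/\log n}.\qquad∎$$

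### 5.2 Patterns That Defeat Small Memories

A small memory is hurt most by patterns with more triangles than Lemma 4 provides. Here random blocks suffice.

**Lemma 5.** *Let $1\le Y\le nd$, and suppose that $Y\le d^{3/2}$ or $n\le dY^{1/3}$. Then some uniformly sparse pattern satisfies*
$$\frac{N}{\rho(6Y)}=\Omega\left(\frac{nd}{\log d}\,\min\Big\{\sqrt{\frac{nd}{Y}},\ \frac d{Y^{1/3}}\Big\}\right).$$

*Proof.* Put $D=\min\{n,\lfloor dY^{1/3}\rfloor\}$. The hypotheses give $d\le D\le d^2$. Take three sets of $D$ vertices, and join vertices of different sets independently with probability $\pi=d/(2D)$. Put $\Lambda=2\log(3D)$.

The following three properties hold with probability tending to $1$ as $d$ grows.

1. *Every vertex has at most $d$ neighbors in each other set.* There are $6D$ conditions, and each fails with probability at most $e^{-d/6}$.
2. *There are at least $d^3/16$ triangles.* Their mean number is $\mu=d^3/8$, and the variance is at most $\mu+3D^4\pi^5=o(\mu^2)$.
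3. *Every set of $u$ vertices spans at most $3\pi u^2+\Lambda u$ edges.* A binomial variable reaches $y$ with probability at most $2^{-y}$ if $y$ is at least six times its mean. So the total failure probability is at most $\sum_{u\ge1}(3D)^u2^{-\Lambda u}=o(1)$.

Take $\lfloor n/D\rfloor$ disjoint copies of such a graph. Properties 1 and 3 persist, and $N\ge nd^3/(32D)$.

Let $F$ be a set of $f$ edges, and let $\delta$ be the largest minimum degree of a subgraph of $F$. That subgraph has $u\le2f/\delta$ vertices. Property 3 gives $\delta/2\le3\pi u+\Lambda$, and therefore $\delta\le\sqrt{12\pi f}+2\Lambda$.

Order the vertices so that each vertex $v$ has $\delta_v\le\delta$ later neighbors in $F$. A triangle whose first vertex is $v$ corresponds to an edge among these neighbors. By property 3 and $\sum_v\delta_v=f$,
$$t(F)\le\sum_v\delta_v(3\pi\delta+\Lambda)\le f\left(4(d/D)^{3/2}\sqrt f+4\Lambda\right).$$

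Since $(d/D)^{3/2}\sqrt Y\ge1$, we get $\rho(6Y)=O\big((d/D)^{3/2}\sqrt Y\log d\big)$. Hence $N/\rho(6Y)=\Omega\big(nd^{3/2}\sqrt{D/Y}/\log d\big)$. Substituting the value of $D$ completes the proof. ∎

### 5.3 Attainability of the Lower Bounds

**Lemma 6.** *For every integer $s\ge1$, the triangles of a uniformly sparse pattern can be partitioned into $O(1+\Phi(s)/s)$ parts, each using at most $5s$ entries.*

*Proof.* **Splitting a tile.** Consider at most $s$ entries of $B$ that lie within $w$ rows and $w$ columns, where $\min\{w,d\}\le s$. Give each $i\in I$ a weight: the number of entries $A_{ij}$ and $C_{ik}$ that join $i$ to these rows and columns. Each weight is at most $2s$, and the total is at most $2wd$.

Fill bins with indices $i$, closing a bin as soon as its weight exceeds $2s$. This splits the triangles of the tile into at most $1+wd/s$ parts, each using at most $5s$ entries.

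**Neighborhood windows.** Run Algorithm 1. Consider a triangle $(i,j,k)$. If $B_{jk}$ belongs to a tile, the triangle is processed in step 3. Otherwise $B_{jk}$ is unassigned and lies in exactly one window of $i$, so the triangle is processed in step 4.

Each window contributes one part with fewer than $s+2w\le3s$ entries. The number of parts is therefore at most
$$\frac{nd}{s}\Big(1+\frac{wd}{s}\Big)+n\Big\lceil\frac dw\Big\rceil^2.\tag{4}$$

For $s\le d^{3/2}$, take $w=\lfloor s^{2/3}\rfloor$. Then (4) is $O(nd/s+nd^2/s^{4/3})$.

For $s>d^{3/2}$, use tile size $s_0=\lceil d^{3/2}\rceil$ and $w=d$. Then (4) is at most $3n$. Merging $\lfloor s/s_0\rfloor$ parts at a time leaves $O(1+nd^{3/2}/s)$ parts.

**Global windows.** The remaining term of $\Phi$ comes from the usual three-dimensional decomposition. Put $g=\lceil\sqrt{nd/s}\,\rceil\le n$, and cut $J$ and $K$ into $g$ groups of size at most $w=\lceil n/g\rceil$. Cutting the $g^2$ blocks of $B$ into tiles of at most $s$ entries gives at most $2g^2$ tiles. Since $wd/s\le2g$, we obtain at most $6g^3=O(1+(nd/s)^{3/2})$ parts.

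This construction requires $\min\{w,d\}\le s$. That holds if $s\ge d$. It also holds if $n\le ds^{1/3}$, because then $n/g\le s^{2/3}$. In the remaining case $s<d$ and $d/s^{1/3}<\sqrt{nd/s}$, so neighborhood windows already give the stated bound. ∎

**Proof of Theorem 1.** For (a), apply Lemma 6 with $s=\lfloor(S-1)/5\rfloor$. For each part, load its inputs and current partial sums, update the sums, and store them. A part costs $O(\min\{s,nd\})$ transfers, so the total is $O(\Phi(S))$.

A block-diagonal pattern with dense $d\times d$ blocks has at least $nd/2$ distinct outputs. Hence $Q(n,d,S)\ge nd/2$. This proves (b) and the first bound in (c) when $S>nd$.

For $S\le nd$, the same inequality gives $Q(n,d,S)+S\le3Q(n,d,S)$. Lemma 3 then yields (b) from Lemma 5 with $Y=S$, and yields (c) from Lemma 4.

Finally, if $n\ge S^{\log d}$, then $d^{\,3\log(6S)/\log n}\le2^{3\log(6S)/\log S}=O(1)$. If also $S\ge d^{3/2}$, then $\Phi(S)=O(nd^{3/2})$. ∎

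## 6 Optimal Parallel Sparse MMM

### 6.1 From Sequential to Parallel Schedules

Following [1], we distribute the parts of the sequential schedule among the processors. The routing argument below is that of [5, §3.3].

**Lemma 7.** *Suppose that each processor owns at most $s$ entries and requests at most $s$ entries, and that each entry is requested at most $d$ times. Then $O(s+\log d)$ rounds suffice to deliver all requested entries. The same number suffices to add up the requesters' contributions to each entry at its owner.*

*Proof.* Sort the requests by entry, and cut the list into at most $p$ runs of length at most $s$. Assign run $m$ to processor $m$. Delivery has three phases.

1. Each owner sends each requested entry to the processor whose run contains its first request.
2. If the requests for an entry occupy runs $m,\dots,m'$ with $m'>m$, processor $m$ passes it to $m+1$. Processors $m+1,\dots,m'$ then spread it by doubling.
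3. Each processor serves the requests in its run.

In phases 1 and 3, every processor sends and receives at most $s$ words. By König's edge coloring theorem, each of these phases takes $s$ rounds. In phase 2, the intervals $m+1,\dots,m'$ of different entries are disjoint, so $O(\log d)$ rounds suffice.

For summation, reverse all messages and add values where paths merge. ∎

### 6.2 I/O Optimal Parallel Schedule

**Theorem 2 (Parallel complexity).**

*(a) $T(n,d,p)=O(\Psi(p))$.*

*(b) If $p\ge n$, then $T(n,d,p)=\Omega(\Psi(p)/\log d)$.*

*(c) If $p\le n$ and $n\ge(nd^{3/2}/p)^{\log d}$, then $T(n,d,p)=\Theta(nd^{3/2}/p)$.*

*Proof.* (a) Put $s=\lceil\Psi(p)\rceil$, so that $nd/s\le p$. By the definition of $\Psi$, either $(nd/s)^{3/2}\le p$, or both $nd^2/s^{4/3}\le p$ and $nd^{3/2}/s\le p$. Lemma 6 therefore gives $O(p)$ parts.

Assign $O(1)$ parts to each processor. An entry lies in at most $d$ triangles, and hence in at most $d$ parts. By Lemma 7, gathering the inputs and summing the outputs takes $O(s+\log d)$ rounds. Since $p\le nd$, we have $s\ge d^{2/3}$, which absorbs the logarithm.

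For the lower bounds, consider a program with $T$ rounds and put $X=T+2\lceil nd/p\rceil\le T+4nd/p$.

(b) Put $Y=\min\{nd/p^{2/3},(nd^2/p)^{3/4}\}$. For $n\le p\le nd$ we have $1\le Y\le d^{3/2}$, $Y\le nd$ and $\Psi(p)\le2Y$. The definition of $Y$ also gives
$$(nd)^{3/2}/\sqrt Y\ge pY\qquad\text{and}\qquad nd^2/Y^{1/3}\ge pY.$$

The pattern of Lemma 5 thus has $N/\rho(6Y)=\Omega(pY/\log d)$. Either $X>Y$, or Lemma 3 gives $X=\Omega(Y/\log d)$. Since $nd/p\le Y/d^{1/3}$, it follows that $T=\Omega(Y/\log d)$.

(c) Put $Y=nd^{3/2}/p$. For $p\le n$ we have $\Psi(p)\le2Y$, which gives the upper bound.

The pattern of Lemma 4 has $N\ge pY/16$. It also has $\rho(3Y)=O(1)$, because $n\ge Y^{\log d}$. Either $X>Y$, or Lemma 3 gives $X=\Omega(Y)$. Since $nd/p=Y/\sqrt d$, it follows that $T=\Omega(Y)$. ∎

**Corollary.** *In the supported low-bandwidth model, the optimal exponent of $d$ for programs over any commutative semiring that is not a ring is $3/2$. More precisely, $T(n,d,n)=\Theta(d^{3/2})$ for $n\ge d^{1.5\log d}$. For every $n\ge d$, $T(n,d,n)$ is within a factor $O(\log d)$ of $\min\{d^{3/2},dn^{1/3}\}$.*

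The upper bounds in this corollary are due to [6] and [7]. The matching lower bounds are the new part.

### 6.3 Weaker Forms of Sparsity

Gupta et al. [5] consider two larger classes of matrices. A matrix has *bounded degeneracy* if it can be emptied by repeatedly deleting a row or column with at most $d$ entries. It is *average-sparse* if it has at most $nd$ entries. Uniform sparsity implies bounded degeneracy, and both classes are average-sparse up to a constant factor in $d$.

They give an $O(d^2+\log n)$-round algorithm when one matrix has bounded degeneracy and the other two are average-sparse. They ask whether the exponent $2$ can be lowered.

**Theorem 3.** *Let $p=n$.*

*(a) If any two of $A,B,C$ are uniformly sparse and the third is average-sparse, then $O(d^{3/2})$ rounds suffice.*

*(b) Let $n\ge d^4$, and choose any one of $A,B,C$. There is a pattern in which the chosen matrix is uniformly sparse, the other two have bounded degeneracy and at most $nd$ entries, and every program needs $\Omega(d^2)$ rounds.*

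*Proof.* (a) Partitions of triangles treat the three matrices symmetrically, so we may assume that $B$ is the average-sparse one. The bound (4) uses only the total number of entries of $B$. Every entry still lies in at most $d$ triangles. Take $s=\lceil d^{3/2}\rceil$ and $w=d$, and apply Lemma 7.

(b) Put $D=d^4$, and take a random bipartite graph on $D+D$ vertices with edge probability $\pi=d/(2D)$. With probability tending to $1$, it has maximum degree at most $d$ and at least $Dd/4$ edges. The probability that some set of $u\le d^2$ vertices spans at least $4u$ edges is at most
$$\sum_{u=1}^{d^2}(2D)^u\binom{u^2}{4u}\pi^{4u}\le\sum_{u\ge1}\big(2(e/8)^4\big)^u<\tfrac1{10}.$$

Fix a graph that avoids this event and has the first two properties. Let $\lfloor n/D\rfloor$ disjoint copies of it form the chosen matrix. Join $d$ indices of the third index set to all of their vertices. The two resulting matrices have at most $d$ nonempty rows or at most $d$ nonempty columns, so they are as required. There are $N\ge nd^2/8$ triangles.

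Let $|F|\le d^2$. If one of the $d$ special indices has $u$ neighbors in $F$, it lies in at most $4u$ triangles of $F$. Summing over these indices gives $t(F)\le4|F|$, so $\rho(d^2)\le5$.

By Lemma 3 with $X=T+2d$, either $3X>d^2$ or $X\ge d^2/4800$. In both cases $T=\Omega(d^2)$. ∎

Consider any combination of the three classes other than three average-sparse matrices. Together with the upper bound of [5], Theorems 2 and 3 determine its exponent of $d$ for semiring programs. It is $3/2$ if at least two matrices are uniformly sparse, and $2$ otherwise.

## 7 Related Work

### 7.1 General Lower Bounds

Our framework comes from the partitions of Hong and Kung [2] and the computational intensity of Kwasniewski et al. [1]. Both analyze a given computation graph.

Paterson [16] and Mehlhorn and Galil [17] determined the number of gates in monotone circuits for the dense Boolean product. Tracing a pair of accepted and rejected inputs through a monotone computation, as we do in Step 5, is the idea behind the games of Karchmer and Wigderson [18]. Lemma 2 combines it with a random restriction and a decoding argument, so that it counts transferred words while local computation is free.

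### 7.2 Sparse Matrix Multiplication

Pagh and Silvestri [8] and Pagh and Stöckel [9] give worst-case I/O bounds in terms of the numbers of entries. Ballard et al. study random sparse matrices [10] and express the cost of a given instance as hypergraph partitioning [11]. Dinh et al. [12] derive instance-specific lower bounds from entropy inequalities, for schedules of the elementary products.

Random patterns without dense subgraphs, as in Lemma 5 and Theorem 3(b), are a standard source of hard instances. Greiner and Jacob [13] used them for products of a sparse and a dense matrix, and Izumi and Le Gall [19] used random graphs for distributed triangle listing.

The closest work is the sequence [4, 5, 6]. Our schedule extends the $O(d^{3/2})$ bound of [6] to other memory sizes and processor counts. We claim no credit for that bound itself.

### 7.3 Complexes with Sparse Small Sets

Coset complexes of elementary matrix groups are due to Kaufman and Oppenheim [15]. Lifting short words from a finite matrix group to an infinite one goes back to Margulis's graphs of large girth [20]. Lubotzky and Meshulam [21] used quotients of buildings to exclude small higher-dimensional cycles. Lemma 4 is an elementary argument in the same spirit, which bounds the number of triangles per edge in every small set.

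## 8 Conclusions

We extended the computational intensity method to all programs over commutative semirings that are not rings. For uniformly sparse MMM, it shows that the optimal exponent in the supported low-bandwidth model is $3/2$. On a sequential machine, the worst-case cost falls like $S^{-1/3}$ and then, for large matrices, stops falling at $S=d^{3/2}$.

Two gaps remain, apart from logarithmic factors. For $S>d^{3/2}$ and $dS^{1/3}<n<S^{\log d}$, the bounds of Theorem 1 need not match, and the same holds for the analogous range of $p<n$. For rings we prove no lower bound. Our results do imply that any ring program with $o(d^{3/2})$ rounds must use subtraction or negative constants in an essential way.
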